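\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{thmx}{Theorem}
\renewcommand{\thethmx}{\Alph{thmx}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\RP}{\mathbb{RP}^2}
\newcommand{\C}{\mathfrak{C}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\pa}{\partial}

\begin{document}

\title{A short proof of Nie's theorem on limit polygons}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Nie classified the Hausdorff limits, after projective normalization, of properly convex domains in the projective plane whose Pick differentials have complete flat metrics and zeros of bounded multiplicity that drift apart. We give a short proof, in which both directions of the classification come from one Ahlfors-type estimate. We then verify, by counting a winding number, the only case of the Dumas--Wolf correspondence that the proof uses.
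\end{abstract}

\maketitle

\section{Introduction}
An open subset of $\RP$ is a \emph{properly convex domain} if it is bounded and convex in some affine chart. The theory of hyperbolic affine spheres equips such a domain $\Omega$, once it is oriented, with a complete Riemannian metric $g_\Omega$, the \emph{Blaschke metric}, and a holomorphic cubic differential $\psi_\Omega$, the \emph{Pick differential}. These invariants underlie the parametrization of convex projective structures by Labourie \cite{labourie} and Loftin \cite{loftin_amer}. The subject of this note is how the zeros of $\psi_\Omega$ govern the degenerations of $\Omega$.

Let $\C$ be the space of properly convex domains, with the Hausdorff distance between closures. Call $h_\Omega:=|\psi_\Omega|^{2/3}$ the \emph{flat metric} of $\Omega$, and call $\Omega$ a \emph{regular $k$-gon} if it is a projective image of a Euclidean one. In particular, every triangle is regular. We give a new proof of the main theorem of \cite{nie}:

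\begin{thmx}[Nie]\label{thm_main}
Let $(\Omega_i)$ be a sequence in $\C$ such that
\begin{itemize}
\item[(H1)] each flat metric $h_{\Omega_i}$ is complete;
\item[(H2)] the infimum $s_i$ of the $h_{\Omega_i}$-distances between distinct zeros of $\psi_{\Omega_i}$ tends to $+\infty$ (where $\inf\emptyset=+\infty$);
\item[(H3)] all zeros of all the $\psi_{\Omega_i}$ have multiplicity at most some fixed $N$.
\end{itemize}
Then a domain $\Omega\in\C$ is the limit of $a_i(\Omega_i)$ for some sequence $(a_i)$ in $\SL(3,\R)$ if and only if it is a triangle, or a regular $(n+3)$-gon for some $n\geq1$ such that $\psi_{\Omega_i}$ has a zero of multiplicity $n$ for all large $i$.
\end{thmx}

The applications in \cite{nie}, to rays of cubic differentials on closed surfaces and to triangle reflection groups, are deduced from this statement.

The original proof treats the two directions separately. For the ``if'' part, it shows that the Blaschke metrics converge in $C^2$ to a model metric, by a curvature estimate on large flat disks, barriers and elliptic regularity. It then integrates the structure equations of the affine spheres and of their duals, which also yields explicit normalizations $a_i$. For the ``only if'' part, it classifies the pointed Gromov--Hausdorff limits of the Blaschke metrics. Along rays, the comparison with the model was later made quantitative by Loftin, Tamburelli and Wolf \cite{ltw}.

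Our proof, given in \S\ref{sec_limits}, takes none of these steps. Limit domains exist by Benz\'ecri's compactness theorem, so both directions reduce to recognizing a given limit $\Omega$. Since $g_\Omega$ is complete in any case, a \emph{rough} bound $g\leq Ch$ away from the zeros, which follows from one use of the maximum principle, suffices to make $h_\Omega$ complete. The argument principle shows that $\psi_\Omega$ has at most one zero. Together these facts force $(\Omega,\psi_\Omega)\cong(\CC,z^ndz^3)$.

We share two inputs with \cite{nie}: the continuity theorem of Benoist and Hulin \cite{bh}, and the theorem of Dumas and Wolf \cite{dw} that $z^ndz^3$ corresponds to the regular $(n+3)$-gon. With these granted, the proof ends in \S\ref{sec_limits}. In \S\ref{sec_polygon}, which may be skipped, we prove the second input directly. Theorem \ref{thm_main} thereby becomes independent of the asymptotic analysis of the structure equations in \cite{dw}.

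Our tools have a history. The estimate in \S\ref{subsec_ahlfors} is Ahlfors' proof of the Schwarz lemma \cite{ahlfors} applied to Wang's equation, and upper bounds for the Blaschke metric by the maximum principle are well known; see e.g.\ \cite{loftin_flat,bh2,dw}. Combining Benz\'ecri compactness with continuity of the affine sphere is an idea of Benoist and Hulin \cite{bh}, which Loftin \cite{loftin_neck} applied to neck pinches. In \S\ref{sec_polygon}, the comparison of a polygon with a triangle near its boundary follows \cite[\S7]{dw}; Moriani \cite{moriani} uses a similar renormalization for maximal surfaces. What we contribute is the reduction of Theorem \ref{thm_main} to the completeness of the limiting flat metric, and the count of zeros in \S\ref{subsec_count}.

\section{Preliminaries}\label{sec_prelim}
This section collects the standard facts that we use. We write $d_g$ and $d_h$ for the distances defined by $g$ and $h$, the distance to the empty set being $+\infty$.

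\subsection{Blaschke metric and Pick differential}\label{subsec_blaschke}
We refer to \cite{bh,dw} for the construction of $g=g_\Omega$ and $\psi=\psi_\Omega$, which rests on work of Cheng--Yau and Wang. The metric $g$ is complete, and together with the orientation it makes $\Omega$ a Riemann surface on which $\psi$ is holomorphic. If $g=e^u|dz|^2$ and $\psi=q\,dz^3$ in a holomorphic coordinate, then $h=|q|^{2/3}|dz|^2$ and \emph{Wang's equation} holds:
\begin{equation}\label{eqn_wang}
\Delta u=2e^u-4|q|^2e^{-2u}.
\end{equation}
Both $g$ and $\psi$ are natural under projective transformations. Reversing the orientation conjugates $\psi$, and does not affect $g$, $h$, the zeros or their multiplicities.

For a vector $V$ we put $\psi(V):=\psi(V,V,V)$, so that $h(V,V)=|\psi(V)|^{2/3}$. Let $D\subset\Omega$ be a closed topological disk and $V$ a vector field, with neither $\psi$ nor $V$ vanishing on $\pa D$. In a uniformizing coordinate we have $\psi(V)=q\cdot dz(V)^3$. Hence the argument principle takes the form
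\begin{equation}\label{eqn_winding}
\text{winding number of $\psi(V)$ along $\pa D$}=\#\{\text{zeros of $\psi$ in $D$}\}+3\,\mathrm{ind}_{\pa D}(V),
\end{equation}
where zeros are counted with multiplicity.

The \emph{order} of $\psi$ at a point is its multiplicity there, which is $0$ if the point is not a zero. The following result identifies the model domains.

\begin{theorem}[Dumas--Wolf]\label{thm_dw}
If $(\Omega,\psi_\Omega)\cong(\CC,z^ndz^3)$ with $n\geq0$, then $\Omega$ is a regular $(n+3)$-gon.
\end{theorem}
Indeed, by \cite[Theorem A]{dw}, polynomial cubic differentials of degree $n$, up to affine changes of variable, correspond bijectively to projective classes of oriented convex $(n+3)$-gons. The differential of the regular polygon is invariant under a rotation of order $n+3$, so it is a monomial. An independent proof is given in \S\ref{sec_polygon}.

\subsection{Sequences of convex domains}
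If $\Omega_i\to\Omega$ in $\C$, then for large $i$ all these domains lie in one affine chart, and we orient them by this chart.

\begin{theorem}[{Benoist--Hulin \cite[Corollary 3.3]{bh}; see also \cite[Theorem 4.4]{dw}}]\label{thm_bh}
Suppose $\Omega_i\to\Omega$ in $\C$ and $K\subset\Omega$ is compact. Then $K\subset\Omega_i$ for large $i$, and $g_{\Omega_i}\to g_\Omega$ and $\psi_{\Omega_i}\to\psi_\Omega$ uniformly on $K$.
\end{theorem}

The next theorem is elementary convex geometry, and we recall a standard proof.

\begin{theorem}[Benz\'ecri \cite{benzecri}]\label{thm_benzecri}
Given $\Omega_i\in\C$ and $p_i\in\Omega_i$, there are $b_i\in\SL(3,\R)$ such that, along a subsequence, $b_i(\Omega_i)$ converges to some $\Omega\in\C$ and $b_i(p_i)$ converges to a point of $\Omega$.
\end{theorem}
\begin{proof}
Let $C_i\subset\R^3$ be an open convex cone over $\Omega_i$ and $v_i\in C_i$ a lift of $p_i$. The set $K_i:=(C_i-v_i)\cap(v_i-C_i)$ is bounded, convex and symmetric, and $v_i\in\pa K_i$. By John's ellipsoid theorem, after applying linear maps we may assume $B(0,1)\subset K_i\subset B(0,\sqrt3)$. Along a subsequence, $v_i\to v$ and $\overline{C_i}$ converges to a closed convex cone $C\supset B(v,1)$. If $C$ contained a line $\R w$ with $|w|=2$, then $v\pm w$ would be interior to $C$, giving $w\in K_i$ for large $i$, which is impossible. So the interior of $C$ projects to a properly convex domain containing $[v]$.
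\end{proof}

\subsection{Complete flat metrics}
For the flat metric of $(\CC,z^ndz^3)$, the distance from $0$ to $z$ is $\rho_n(|z|)$, where $\rho_n(r):=\frac{3}{n+3}\,r^{(n+3)/3}$.

\begin{lemma}\label{lemma_flat}
Suppose that $h=h_\Omega$ is complete. Let $\psi=\psi_\Omega$ have order $n\geq0$ at $p$, and let $R\in(0,+\infty]$ be the $h$-distance from $p$ to the zeros other than $p$. Then the open $h$-ball of radius $R$ about $p$ has a holomorphic coordinate $z$, with range $\{\rho_n(|z|)<R\}$, in which $\psi=z^ndz^3$ and $d_h(p,\cdot)=\rho_n(|z|)$. In particular, $(\Omega,\psi)\cong(\CC,z^ndz^3)$ if $R=+\infty$.
\end{lemma}
\begin{proof}
Near a point of order $m$ one can write $\psi=z^mdz^3$, so $h$ is locally a Euclidean cone of angle at least $2\pi$. By the Cartan--Hadamard theorem \cite[Theorem II.4.1]{bridson}, $(\Omega,h)$ is CAT(0): geodesics between two points are unique, and local geodesics minimize. Thus the straight rays from $p$ continue up to length $R$ without meeting a zero, returning to $p$ or meeting each other, and they fill the ball. They define a bijection from the ball of radius $R$ about $0$ in $(\CC,z^ndz^3)$ onto the ball about $p$, extending a local chart in which $\psi=z^ndz^3$. This bijection is a local isometry because $h$ is flat, hence it is holomorphic. The identity $\psi=z^ndz^3$ persists by analytic continuation.
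\end{proof}

\section{Pointed limits are regular polygons}\label{sec_limits}
In this section we deduce both parts of Theorem \ref{thm_main} from Proposition \ref{prop_limit} below. We abbreviate the invariants of $\Omega_i$ to $g_i,\psi_i,h_i$, and denote the zero set of $\psi_i$ by $Z_i$.

\subsection{Reduction to a pointed statement}
\begin{proposition}\label{prop_limit}
Let $(\Omega_i)$ satisfy {\rm(H1)--(H3)} and converge to $\Omega\in\C$. Let $p_i\in\Omega_i$ converge to $p\in\Omega$, and let $\psi_i$ have order $n\geq0$ at $p_i$. Assume that
\begin{equation}\label{eqn_escape}
\text{each compact subset of $\Omega$ is disjoint from $Z_i\setminus\{p_i\}$ for large $i$.}
\end{equation}
Then $\Omega$ is a regular $(n+3)$-gon.
\end{proposition}
By Theorem \ref{thm_bh}, a compact convex subset of $\Omega$ has $h_i$-diameter bounded independently of (large) $i$. So \eqref{eqn_escape} holds whenever
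\begin{equation}\label{eqn_far}
d_{h_i}(p_i,Z_i\setminus\{p_i\})\to+\infty.
\end{equation}
We first derive the theorem, and prove the proposition in the next two subsections.

\begin{proof}[Proof of Theorem \ref{thm_main}]
\emph{The ``only if'' part.} The hypotheses are projectively invariant, so we may assume $\Omega_i\to\Omega$. Consider any subsequence. If each compact subset of $\Omega$ meets only finitely many of its sets $Z_i$, then Proposition \ref{prop_limit} applies with $n=0$ and $p_i=p$ any fixed point of $\Omega$. Otherwise, by (H3), a further subsequence has zeros $p_i$ of a common multiplicity $n\geq1$ converging in $\Omega$. These satisfy \eqref{eqn_far} by (H2), so the proposition applies again. In both cases $\Omega$ is a regular $(n+3)$-gon, and therefore $n$ does not depend on the subsequence. If $n\geq1$, we have shown that every subsequence contains some $\psi_i$ with a zero of multiplicity $n$. Hence only finitely many $\psi_i$ have none.

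\emph{The ``if'' part.} Let $\Omega$ be a regular $(n+3)$-gon as in the statement, with $n=0$ for a triangle. For large $i$ we choose points $p_i$ of order $n$ satisfying \eqref{eqn_far}. If $n\geq1$, any zero of multiplicity $n$ will do. If $n=0$, take $p_i$ at $h_i$-distance $\min(i,s_i/2)$ from some zero, as Lemma \ref{lemma_flat} allows, or arbitrarily if $Z_i=\emptyset$. It is then at least that far from every zero.

By Theorem \ref{thm_benzecri} and Proposition \ref{prop_limit}, every subsequence of $(\Omega_i)$ has a further subsequence which, after normalization, converges to a regular $(n+3)$-gon. Composing with a fixed projective transformation, we can make this limit equal to $\Omega$. So the Hausdorff distance from $\Omega$ to the $\SL(3,\R)$-orbit of $\Omega_i$ tends to $0$ along the full sequence, which is the assertion.
\end{proof}

\subsection{An Ahlfors estimate for Wang's equation}\label{subsec_ahlfors}
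\begin{lemma}\label{lemma_ahlfors}
Let $z$ be a holomorphic coordinate on an open subset of $\Omega\in\C$ whose range contains the closed unit disk. If $\psi_\Omega=q\,dz^3$ with $|q|\leq1$ on this disk, then
$$
g_\Omega\leq\frac{5\,|dz|^2}{(1-|z|^2)^2}\qquad\text{for }|z|<1.
$$
\end{lemma}
\begin{proof}
Write $g_\Omega=e^u|dz|^2$. The function $M:=(1-|z|^2)^2e^u$ vanishes on the unit circle, so it attains its maximum over the disk at an interior point. There, by \eqref{eqn_wang},
$$
0\geq\Delta\log M=2e^u-4|q|^2e^{-2u}-\frac{8}{(1-|z|^2)^2}.
$$
Multiplying by $\frac12(1-|z|^2)^2$ gives $M\leq4+2|q|^2(1-|z|^2)^6M^{-2}\leq4+2M^{-2}$, whence $M\leq5$.
\end{proof}

\begin{corollary}\label{coro_bound}
For each $N$ there is a constant $C$ with the following property. Suppose that $h=h_\Omega$ is complete, and that the zeros of $\psi_\Omega$ have multiplicity at most $N$ and mutual $h$-distances at least $1$. Let $Z$ be the set of zeros and $g=g_\Omega$. Then $g\leq Ch$ at every point $x$ with $d_g(x,Z)>2$.
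\end{corollary}
\begin{proof}
Fix $\delta\in(0,1)$ smaller than $\rho_n(\frac12)$ for all $1\leq n\leq N$. Suppose first that $d_h(x,Z)\leq\delta$. Then $|z(x)|<\frac12$ in the coordinate of Lemma \ref{lemma_flat} about some zero, of multiplicity $n$ say. Its range contains the closed unit disk, since $\rho_n(1)<1$. Lemma \ref{lemma_ahlfors} gives $g\leq9|dz|^2$ for $|z|\leq\frac12$, so $d_g(x,Z)\leq\frac32$, contrary to the assumption.

Hence $d_h(x,Z)>\delta$. Rescaling the coordinate of Lemma \ref{lemma_flat} about $x$, we get a coordinate $z$ centered at $x$, covering the closed unit disk, in which $\psi_\Omega=\delta^3dz^3$. Lemma \ref{lemma_ahlfors} now gives $g\leq5|dz|^2=5\delta^{-2}h$ at $x$.
\end{proof}

\subsection{Proof of Proposition \ref{prop_limit}}
\begin{proof}
Let $g,\psi,h$ be the invariants of $\Omega$. By Lemma \ref{lemma_flat} and Theorem \ref{thm_dw}, it suffices to show that $h$ is complete, and that $\psi$ has order $n$ at $p$ and no zero elsewhere.

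Let $x\in\Omega$ satisfy $d_g(x,p)>3$, and let $K$ be the closed $g$-ball of radius $3$ about $x$. It is compact because $g$ is complete, and $p\notin K$. For large $i$, condition \eqref{eqn_escape} gives $K\cap Z_i=\emptyset$, and Theorem \ref{thm_bh} gives $g_i\geq g/2$ on $K$. A path from $x$ to $Z_i$ has to leave $K$, so $d_{g_i}(x,Z_i)\geq3/\sqrt2>2$. By Corollary \ref{coro_bound}, $g_i\leq Ch_i$ at $x$. Letting $i\to\infty$, we obtain
$$
g\leq Ch\quad\text{outside the compact set }\{d_g(\cdot,p)\leq3\}.
$$
Thus $\psi\not\equiv0$, and every path leaving all compact subsets of $\Omega$ has infinite $h$-length. That is, $h$ is complete.

Next, given $y\in\Omega$, take a closed disk $D\subset\Omega$ centered at $y$, so small that $D\setminus\{y\}$ contains neither $p$ nor a zero of $\psi$. Let $V$ be a nonzero constant vector field in the affine chart. Since $\psi_i(V)\to\psi(V)$ uniformly on $\pa D$, the two functions have the same winding number along $\pa D$ for large $i$. By \eqref{eqn_winding}, the order of $\psi$ at $y$ is then the number of zeros of $\psi_i$ in $D$, counted with multiplicity. By \eqref{eqn_escape}, this number is $n$ if $y=p$ and $0$ otherwise.
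\end{proof}

This completes the proof of Theorem \ref{thm_main}.

\section{Pick differentials of regular polygons}\label{sec_polygon}
We now prove Theorem \ref{thm_dw} without appealing to \cite{dw}. Neither Proposition \ref{prop_limit} nor Theorem \ref{thm_main} is used. We compute the Pick differential of a regular polygon, and then check that no other domain has the same one.

\subsection{Behavior near the boundary}
The quadrant $Q:=\{x>0,\,y>0\}\subset\R^2$ is a triangle in $\RP$. Put $\omega:=e^{2\pi\sqrt{-1}/3}$ and $\zeta:=\log x+\omega\log y$. Diagonal matrices act on $\zeta$ by translations, and the projective symmetry $(x,y)\mapsto(y/x,1/x)$ multiplies $\zeta$ by $\omega^2$. By naturality, $g_Q$ is a constant multiple of $|d\zeta|^2$ and
\begin{equation}\label{eqn_triangle}
\psi_Q=c\left(\frac{dx}{x}+\omega\frac{dy}{y}\right)^3
\end{equation}
for a constant $c$. By \eqref{eqn_wang}, $h_Q/g_Q=2^{-1/3}$; in particular $c\neq0$.

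Let $P$ be a Euclidean regular $k$-gon. Choose affine coordinates, and the corresponding orientation, in which $(0,0)$ is a vertex with neighbors $(1,0)$ and $(0,1)$. The center of $P$ is then $o=(b,b)$ for some $b>0$. Let $X$ be the vector field $X(p)=o-p$. Let $S$ be the part of $P$ in the closed quadrilateral with vertices $(0,0)$, $(\frac12,0)$, $o$, $(0,\frac12)$. The $k$ rotated copies of $S$ tile $P$.

\begin{lemma}\label{lemma_boundary}
As $p=(s,t)\in S$ approaches $\pa P$, we have
$$
\frac{h_P}{g_P}(p)\to2^{-1/3}\quad\text{and}\quad\arg\frac{\psi_P(X(p))}{c\,(t+\omega s)^3}\to0.
$$
\end{lemma}
\begin{proof}
It suffices to treat a sequence along which $p$ converges and the direction of the vector $(t,s)$ tends to a unit vector $v=(v_1,v_2)$. Suppose $p\to(s_0,0)$ with $0\leq s_0\leq\frac12$; for a limit on the other axis, exchange the roles of $x$ and $y$ in what follows.

If $x-\mu y=1$ is the line carrying the second edge at $(1,0)$, then
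$$
Q\cap\{x+y<1\}\ \subset\ P\ \subset\ Q\cap\{x-\mu y<1\}.
$$
The map $A_p(x,y):=(x/s,y/t)$ sends $p$ to $(1,1)$ and turns these two inequalities into $sx+ty<1$ and $sx-\mu ty<1$. Hence $A_p(P)$ converges in $\C$ to the triangle $T:=Q\cap\{s_0x<1\}$, and Theorem \ref{thm_bh} gives the first limit.

The vector $dA_p(X(p))$ is a positive multiple of $(t,s)-\frac{st}{b}(1,1)$, so its direction tends to $v$. By Theorem \ref{thm_bh} again, it remains to see that $\psi_T(v)$, at the point $(1,1)$, is a positive multiple of $c\,(v_1+\omega v_2)^3$. If $s_0=0$, this is \eqref{eqn_triangle}. If $s_0>0$, then $v=(0,1)$. The projective map $(x,y)\mapsto(x,y)/(1-s_0x)$ takes $T$ onto $Q$, preserving the orientation and the direction of $v$, so the claim again follows from \eqref{eqn_triangle}.
\end{proof}

\subsection{Counting the zeros}\label{subsec_count}
\begin{proposition}\label{prop_polygon}
We have $(P,\psi_P)\cong(\CC,z^{k-3}dz^3)$.
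\end{proposition}
\begin{proof}
By Lemma \ref{lemma_boundary} and rotational symmetry, $h_P\geq g_P/2$ outside a compact subset of $P$. So $h_P$ is complete and all zeros lie in that subset.

Let $\Gamma$ be the image of $\pa P$ under the homothety with center $o$ and ratio $1-\epsilon$. Traversed positively, the arc $\Gamma\cap S$ runs inside $Q$ from near $(0,\frac12)$ to near $(\frac12,0)$. Along it, $\arg(t+\omega s)$ stays in $(0,\frac{2\pi}3)$ and changes by $\frac{2\pi}3+o(1)$ as $\epsilon\to0$. By Lemma \ref{lemma_boundary}, $\arg\psi_P(X)$ changes by $2\pi+o(1)$. The rotations of $P$ preserve $\psi_P$ and $X$, so the winding number of $\psi_P(X)$ along $\Gamma$ equals $k$ for small $\epsilon$. Since $X$ has index $1$, formula \eqref{eqn_winding} shows that $\psi_P$ has $k-3$ zeros, counted with multiplicity.

The rotation of order $k$ is holomorphic, and its derivative at $o$ is a primitive $k$-th root of unity $\lambda$. As it preserves $\psi_P$, the order $m$ of $\psi_P$ at $o$ satisfies $\lambda^{m+3}=1$, so $m\geq k-3$. Therefore $m=k-3$ and there is no zero elsewhere. Lemma \ref{lemma_flat} concludes the proof.
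\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_dw}]
Take $k=n+3$, identify both $(\Omega,\psi_\Omega)$ and $(P,\psi_P)$ with $(\CC,z^ndz^3)$, and write the two Blaschke metrics as $e^u|dz|^2$ and $e^{u'}|dz|^2$. For each of them, $g/h$ is bounded outside a compact set by Corollary \ref{coro_bound}. Also $h/g$ is bounded: by Theorems \ref{thm_benzecri} and \ref{thm_bh}, its values at any sequence of points have a convergent subsequence. So $u-u'$ is bounded.

By \eqref{eqn_wang}, $\Delta(u-u')>0$ wherever $u>u'$. Thus $\max(u-u',0)$ is a bounded subharmonic function on $\CC$, hence a constant, and the strict inequality forces this constant to be $0$. By symmetry $u=u'$. Finally, a hyperbolic affine sphere is determined up to a linear map by its Blaschke metric and Pick differential, by the fundamental theorem of affine differential geometry \cite[Chapter II]{ns}. So $\Omega$ is projectively equivalent to $P$.
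\end{proof}

\end{document}
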